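\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\supp}{supp}

\subjclass[2020]{46E15, 46B42, 46B03, 54G12}
\keywords{Complemented sublattice, $C(K)$-space, $AM$-space, contractive projection, almost disjoint family}

\begin{document}

\title[Complemented sublattices of $C(K)$]{A complemented sublattice of $C(K)$ need not be isomorphic to a $C(K)$-space}
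\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Hevia and Tradacete asked whether an $AM$-space that is complemented in a $C(K)$-space must be isomorphic to a $C(K)$-space. We show that the answer is negative. We construct, in ZFC, a compact space $K$ and a complemented closed sublattice of $C(K)$ which is not even isomorphic to a $1$-complemented subspace of any $C(L)$. We also write a $C(K)$-space as the direct sum of two $1$-complemented subspaces, both isomorphic to $AM$-spaces and neither isomorphic to a $C(K)$-space.
\end{abstract}

\maketitle

\section{Introduction and main results}

All Banach spaces in this paper are real and all compact spaces are Hausdorff. A \emph{$C$-space} is a Banach space isomorphic to $C(L)$ for some compact $L$.

Plebanek and Salguero-Alarc\'on \cite{PS} found a $1$-complemented subspace of a $C(K)$-space which is not a $C$-space. De Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} proved that their example admits no Banach lattice structure, and Acuaviva \cite{Ac} split a $C(K)$-space into two summands of this kind. Much earlier, Benyamini \cite{B77} had produced an $AM$-space which is not a $C$-space, but that space is not complemented in any $C(K)$.

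Each of these examples thus lacks one of two evident features of a $C$-space: a lattice structure, or a complemented embedding into some $C(K)$. A separable space with both features is a $C$-space \cite[Corollary 2.4]{HMST}, by a theorem of Benyamini \cite{B73}. The corresponding statement for $L_1$-spaces holds without separability \cite[Corollary 2.3]{HMST}. De Hevia and Tradacete \cite[Question 5]{HT} asked whether every $AM$-space complemented in a $C(K)$-space is a $C$-space. We show that this fails even if the lattice structure is inherited from the ambient space.

\begin{theorem}\label{th:A}
There are a separable scattered compact space $K$ with empty third derivative and a complemented closed sublattice $X$ of $C(K)$ such that $X$ is not isomorphic to a $1$-complemented subspace of $C(L)$ for any compact space $L$. In particular, $X$ is not a $C$-space.
\end{theorem}

Thus, in contrast with the examples in \cite{PS,Ac}, no renorming of $X$ is the range of a contractive projection on a space of continuous functions. This is not the only obstruction, since the answer remains negative for $1$-complemented subspaces.

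\begin{theorem}\label{th:B}
There are a separable scattered compact space $K$ with empty third derivative and a decomposition
\[
C(K)=Y\oplus\tilde Y,
\]
with both associated projections contractive, such that $Y$ and $\tilde Y$ are isomorphic to Banach lattices but neither is a $C$-space. In fact, each of them is isomorphic to a complemented closed sublattice of a space $C(L)$.
\end{theorem}

\section{Organization and sketch of the proof of Theorem \ref{th:A}}

The proof reduces the problem to one about finitely many vectors in $\R^m$. In Section~\ref{sec:prelim} we attach a Banach space $X(v)$ to a finite configuration $v$ of vectors and an almost disjoint family whose members have been coloured. We then single out three properties of $v$. Up to normalization, $v$ is \emph{binary} if its coordinates in some basis are $0,1$, and \emph{ternary} if they are $0,\pm1$. It is \emph{deformable} if its coordinates are $0,1,t$ in a basis that moves with a parameter $t$.

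Section~\ref{sec:tech} contains the two main new steps. First, if $v$ is deformable, then $X(v)$ is isomorphic to a complemented sublattice of a $C(K)$-space. The projection is read off from the coefficients of the adjugate of the moving basis. Second, there is a deformable configuration which is not ternary. This is possible because the moving basis may degenerate at each of the values $t=0,1,-1,\infty$ that would yield ternary coordinates. The section ends with three lemmas needed for the transfinite recursion.

In Section~\ref{sec:constr} we choose the coloured family, and in Section~\ref{sec:proof} we show that for this choice
\begin{align*}
X(v)\text{ is a $C$-space}&\iff v\text{ is binary},\\
X(v)\text{ is isomorphic to a $1$-complemented subspace of some }C(L)&\iff v\text{ is ternary},
\end{align*}
simultaneously for all $v$. Both theorems follow from these equivalences.

The recursion is a vector-valued version of the method of Plebanek and Salguero-Alarc\'on \cite{PS}. The advance coding of functionals and the preservation of non-separation are theirs, and the latter rests on a counting argument of Haydon \cite{Ha}. The use of non-separation in Proposition~\ref{prop:rigid} follows \cite[Lemma 5.3]{PS} and \cite[Theorem 4.4]{HMST}. For Theorem~\ref{th:B} we also use Acuaviva's device \cite{Ac} of interlacing two families and exchanging summands between the resulting spaces. We prove in full the versions that we need.

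\section{Preliminaries}\label{sec:prelim}

We write $\omega=\{0,1,2,\dots\}$, $[m]=\{1,\dots,m\}$, and $\cc$ for the cardinality of the continuum. The space $\R^m$ carries the supremum norm and the usual inner product. Powers and absolute values of vectors are taken coordinatewise. The space $M_m$ of real $m\times m$ matrices carries the operator norm.

\subsection{$C$-spaces and contractive projections.}\label{sub:C}
A closed hyperplane of an infinite-dimensional $C$-space is a $C$-space. Indeed, all closed hyperplanes of $C(L)$ are isomorphic, and one of them is obtained by identifying two points of $L$.

We shall use the following theorem of Lindenstrauss and Wulbert \cite{LW}.

\begin{theorem}\label{th:LW}
Every $1$-complemented subspace of a space $C(L')$ is isometric to
\[
\{g\in C(L): g\circ\sigma=-g\}
\]
for some compact space $L$ and some continuous involution $\sigma$ of $L$.
\end{theorem}

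All that matters for us is that the displayed space is closed under $g\mapsto g^3$.

\subsection{Johnson--Lindenstrauss spaces.}\label{sub:JL}
A family of sets is \emph{almost disjoint} if any two of its members have finite intersection. Every countably infinite set $D$ carries an almost disjoint family of $\cc$ infinite subsets. Given an almost disjoint family $\mathcal B$ of subsets of $D$, put
\[
\JL_0(\mathcal B)=\overline{\operatorname{span}}\bigl(c_{00}(D)\cup\{\one_B:B\in\mathcal B\}\bigr)\subseteq\ell_\infty(D),
\qquad \JL(\mathcal B)=\JL_0(\mathcal B)+\R\one_D.
\]
Finite members of $\mathcal B$ are allowed and have no effect. It is standard that $\JL(\mathcal B)$ is a sublattice of $\ell_\infty(D)$, lattice isometric to $C(K)$ for a separable scattered compact space $K$ with empty third derivative; see \cite[Section 2]{PS}. Since $\JL_0(\mathcal B)$ has codimension at most one, it is complemented in $\JL(\mathcal B)$ and is a $C$-space.

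\subsection{The spaces $X(v)$.}
Let $\Gamma$ be a finite set of \emph{colours}, partitioned into nonempty \emph{palettes} $\Gamma_1,\dots,\Gamma_k$. A \emph{colouring} is a map $c\colon A\to\Gamma$, where $A\subseteq\omega$ is infinite, whose values lie in a single palette. A \emph{coloured family} is a family of colourings
\[
c_\xi\colon A_\xi\to\Gamma_{j(\xi)}\qquad(\xi<\cc)
\]
such that $A_\xi\cap A_\eta$ is finite whenever $\xi\ne\eta$.

A \emph{configuration} in $\R^m$ is a family $v=(v_\gamma)_{\gamma\in\Gamma}$ of vectors in $\R^m$. Together with a colouring $c\colon A\to\Gamma$, it defines $f^v_c\in\ell_\infty(\omega,\R^m)$ by
\[
f^v_c(n)=v_{c(n)}\quad(n\in A),\qquad f^v_c(n)=0\quad(n\notin A).
\]
Given a coloured family, we write $f^v_\xi$ for $f^v_{c_\xi}$ and set
\[
X(v)=\overline{\operatorname{span}}\bigl(c_{00}(\omega,\R^m)\cup\{f^v_\xi:\xi<\cc\}\bigr)
\subseteq\ell_\infty(\omega,\R^m)=\ell_\infty(\omega\times[m]).
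\]
Multiplying all the vectors of one palette by the same nonzero scalar does not change $X(v)$. Applying one invertible matrix to all the $v_\gamma$ replaces $X(v)$ by an isomorphic space.

\subsection{Three classes of configurations.}

\begin{definition}\label{def:classes}
Let $v$ be a configuration in $\R^m$.
\begin{enumerate}[label=(\roman*)]
\item It is \emph{binary} if there are nonzero scalars $a_1,\dots,a_k$ such that $\R^m$ is spanned by the vectors $y$ satisfying
\[
\ip{y}{v_\gamma}\in\{0,a_j\}\qquad(j\le k,\ \gamma\in\Gamma_j).
\]
\item It is \emph{ternary} if the same holds with $\{0,a_j,-a_j\}$ in place of $\{0,a_j\}$.
\item It is \emph{deformable} if there are $p_1,\dots,p_k\in\R[t]$, with all $p_j(2)>0$, such that $\R^m$ is spanned by the values $\rho(2)$ of those $\rho\in\R[t]^m$ which satisfy, in $\R[t]$,
\begin{equation}\label{eq:def}
\ip{\rho(t)}{v_\gamma}\in\{0,\ p_j(t),\ t\,p_j(t)\}\qquad(j\le k,\ \gamma\in\Gamma_j).
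\end{equation}
\end{enumerate}
\end{definition}

All three properties are preserved when an invertible matrix is applied to $v$.

\begin{rem}\label{rem:power}
Let $d\in\{2,3\}$. Suppose that $U\in M_m$ is invertible and that for each $j\le k$ there is $r_j\in\R$ with
\begin{equation}\label{eq:power}
(Uv_\gamma)^d=r_j\,Uv_\gamma\qquad\text{for all }\gamma\in\Gamma_j.
\end{equation}
Then every nonzero coordinate $s$ of $Uv_\gamma$ satisfies $s^{d-1}=r_j$. Hence the rows of $U$ show that $v$ is binary if $d=2$, and ternary if $d=3$.
\end{rem}

The next lemma holds for every coloured family. We write $|v|=(|v_\gamma|)_{\gamma\in\Gamma}$.

\begin{lemma}\label{lem:easy}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ is binary, then $X(v)$ is a $C$-space.
\item Suppose that $v_\gamma\in\{0,1,-1\}^m$ for all $\gamma$. Then $E(v):=X(|v|)+\R\one_{\omega\times[m]}$ is a Johnson--Lindenstrauss space. Moreover, some Johnson--Lindenstrauss space has a linear isometric involution whose eigenspaces for $-1$ and $1$ are isometric to $X(v)$ and $E(v)$, respectively.
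\item If $v$ is ternary, then $X(v)$ is isomorphic to a $1$-complemented subspace of some $C(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After changing coordinates and rescaling the palettes, we may assume that $v_\gamma\in\{0,1\}^m$ for all $\gamma$. The $f^v_\xi$ are then the indicators of an almost disjoint family $\mathcal B$ in $\omega\times[m]$, and $X(v)=\JL_0(\mathcal B)$.

(b) The first assertion follows as in (a). For the second, let $\mathcal B$ consist of the sets
\[
B_\xi^{\pm}=\{(n,i,\varepsilon)\in\omega\times[m]\times\{1,-1\}:\varepsilon f^v_\xi(n,i)=\pm1\}\qquad(\xi<\cc).
\]
This family is almost disjoint. Changing the sign of $\varepsilon$ exchanges $B_\xi^+$ and $B_\xi^-$, so it induces an isometric involution $\sigma$ of $\JL(\mathcal B)$. We have
\[
(\one_{B^+_\xi}-\one_{B^-_\xi})(n,i,\varepsilon)=\varepsilon f^v_\xi(n,i),\qquad
(\one_{B^+_\xi}+\one_{B^-_\xi})(n,i,\varepsilon)=f^{|v|}_\xi(n,i).
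\]
Applying the projections $\frac12(I\mp\sigma)$ to the generators, we see that restriction to $\varepsilon=1$ maps the two eigenspaces isometrically onto $X(v)$ and $E(v)$.

(c) Normalize $v$ as in (a) and use the contractive projection $\frac12(I-\sigma)$ from (b).
\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Deformations and projections.}

\begin{proposition}\label{prop:sublattice}
Let $v$ be deformable. For every coloured family, $X(v)$ is isomorphic to a complemented closed sublattice of a Johnson--Lindenstrauss space.
\end{proposition}

\begin{proof}
Choose $\rho_1,\dots,\rho_m$ satisfying \eqref{eq:def} such that $\rho_1(2),\dots,\rho_m(2)$ is a basis of $\R^m$. Let $M(t)$ be the matrix with rows $\rho_i(t)$ and put $q(t)=\det M(t)$, so that $q(2)\neq0$. Write the adjugate of $M(t)$ as $\sum_{l=0}^N t^lG_l$, with $G_l\in M_m$. Thus
\begin{equation}\label{eq:adj}
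\sum_{l=0}^N t^lG_lM(t)=q(t)I.
\end{equation}

\emph{Step 1: finite-dimensional maps.}
Put $S=[m]\times\{0,\dots,N\}$ and $W=\R^{\{0,\dots,N+1\}}$. Define $\iota\colon\R^m\to\R^S$ and $\Pi\colon\R^S\to\R^m$ by
\[
(\iota x)(\cdot,l)=2^lM(2)x,\qquad \Pi u=\frac1{q(2)}\sum_{l=0}^N G_l\,u(\cdot,l).
\]
By \eqref{eq:adj}, $\Pi\iota=I$. The range of $\iota$ is $\{u:u(i,l)=2^lu(i,0)\text{ for all }i,l\}$, which is a sublattice of $\R^S$.

For $\gamma\in\Gamma_j$ define a linear map $T_\gamma\colon W\to\R^S$ by
\[
(T_\gamma g)(i,l)=
\begin{cases}
0&\text{if }\ip{\rho_i(t)}{v_\gamma}=0,\\
g(l)&\text{if }\ip{\rho_i(t)}{v_\gamma}=p_j(t),\\
g(l+1)&\text{if }\ip{\rho_i(t)}{v_\gamma}=t\,p_j(t),
\end{cases}
\]
where the three alternatives are identities in $\R[t]$. For a real number $t>0$, let $g_t\in W$ be given by $g_t(l)=t^l$. Then
\begin{equation}\label{eq:Tg}
p_j(t)\,(T_\gamma g_t)(\cdot,l)=t^lM(t)v_\gamma.
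\end{equation}
Taking $t=2$ gives
\begin{equation}\label{eq:iota}
\iota v_\gamma=p_j(2)\,T_\gamma g_2\ge0\qquad(\gamma\in\Gamma_j).
\end{equation}
If $p_j(t)\ne0$, then \eqref{eq:adj} and \eqref{eq:Tg} give
\[
\Pi T_\gamma g_t=\frac{q(t)}{q(2)p_j(t)}\,v_\gamma\qquad(\gamma\in\Gamma_j).
\]
The scalar here is the same for all $\gamma\in\Gamma_j$. Take $N+2$ distinct positive numbers $t$ with $p_j(t)\neq0$. By the Vandermonde determinant, the corresponding $g_t$ form a basis of $W$. Hence there is a linear functional $\pi_j$ on $W$ such that
\begin{equation}\label{eq:Pi}
\Pi T_\gamma g=\pi_j(g)\,v_\gamma\qquad(g\in W,\ \gamma\in\Gamma_j).
\end{equation}

\emph{Step 2: the projection.}
For $\xi<\cc$ and $g\in W$, define $F_{\xi,g}\in\ell_\infty(\omega,\R^S)=\ell_\infty(\omega\times S)$ by
\[
F_{\xi,g}(n)=T_{c_\xi(n)}g\quad(n\in A_\xi),\qquad F_{\xi,g}(n)=0\quad(n\notin A_\xi).
\]
As $g$ runs through the unit vector basis of $W$, the $F_{\xi,g}$ are indicators of pairwise disjoint subsets of $A_\xi\times S$. These subsets, for all $\xi$, form an almost disjoint family $\mathcal B$, and
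\[
\JL_0(\mathcal B)=\overline{\operatorname{span}}\bigl(c_{00}(\omega,\R^S)\cup\{F_{\xi,g}:\xi<\cc,\ g\in W\}\bigr).
\]
Let $\iota$ and $\Pi$ act termwise on bounded sequences. They are bounded and preserve finite supports. By \eqref{eq:iota} and \eqref{eq:Pi},
\[
\iota f^v_\xi=p_{j(\xi)}(2)\,F_{\xi,g_2},\qquad \Pi F_{\xi,g}=\pi_{j(\xi)}(g)\,f^v_\xi.
\]
So $\iota$ maps $X(v)$ into $\JL_0(\mathcal B)$, and $\Pi$ maps $\JL_0(\mathcal B)$ into $X(v)$. Since $\Pi\iota=I$, the space $X=\iota X(v)$ is closed and isomorphic to $X(v)$, and $\iota\Pi$ projects $\JL_0(\mathcal B)$ onto it. Hence $X$ is complemented in $\JL(\mathcal B)$.

\emph{Step 3: $X$ is a sublattice.}
The elements $h=e+\sum_\xi b_\xi\,\iota f^v_\xi$, where $e\in c_{00}(\omega,\iota\R^m)$ and the sum is finite, are dense in $X$. The functions $\iota f^v_\xi$ are nonnegative and have almost disjoint supports. Therefore
\[
|h|-\sum_\xi|b_\xi|\,\iota f^v_\xi
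\]
is finitely supported. Its values lie in the sublattice $\iota\R^m$, so it belongs to $X$. Thus $|h|\in X$, and continuity of the modulus finishes the proof.
\end{proof}

\subsection{Two configurations.}
Both examples have two palettes. We specify each $v_\gamma$ by giving the linear form $y\mapsto\ip{y}{v_\gamma}$.

\begin{proposition}\label{prop:small}
There is a configuration which is deformable and ternary, but not binary.
\end{proposition}

\begin{proof}
Take $m=5$. The first palette consists of the five coordinates $y_1,\dots,y_5$ and the forms
\[
y_1+y_4,\quad y_2+y_4,\quad y_3+y_4,\quad y_2+y_5,\quad y_3+y_5.
\]
The second consists of the single form $z(y)=y_1+y_2+y_3+y_4+2y_5$.

With $p_1=1$ and $p_2=1+2t$, the vectors
\[
(1,t,t,0,0),\quad(t,1,t,0,0),\quad(t,t,1,0,0),\quad(1,0,0,0,t),\quad(0,0,0,1,t)
\]
satisfy \eqref{eq:def}, and they are independent at $t=2$. So the configuration is deformable. The basis $e_1,e_2,e_3,e_4,e_5-e_1$ shows that it is ternary, with $a_1=a_2=1$.

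Suppose that it is binary. By scaling, assume that $a_1=1$. The first palette forces each of the spanning vectors $y$ to be the indicator of a subset of $\{1,2,3\}$, $\{1,5\}$ or $\{4,5\}$. One of them has $y_4=1$, so $a_2\in\{1,3\}$. One of them has $y_5=1$, so $a_2\in\{2,3\}$. Hence $a_2=3$. But only three nonzero indicators of this kind have $z(y)\in\{0,3\}$, and they cannot span $\R^5$.
\end{proof}

\begin{proposition}\label{prop:large}
There is a configuration which is deformable but not ternary.
\end{proposition}

\begin{proof}
We use four blocks $b=1,2,3,4$. Block $b$ has its own \emph{core coordinates}, one or two in number, a linear form $\ell_b$ in these coordinates, and a weight $w_b$. They are listed below, with a last column that will be used shortly.
\[
\begin{array}{c|c|c|c|l}
b&\text{core}&\ell_b&w_b&\text{values of }(\text{core};u)\\ \hline
1&x&x&4&(1;t)\\
2&x&4x&1&(t;1)\\
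3&x,x'&x-x'&5&(1,1;0),\ (1,t;t)\\
4&x,x'&x+x'&3&(1,t;t),\ (t,1;t)
\end{array}
\]
For every entry in the last column, $\ell_b+w_bu$ equals $0$ or $1+4t$.

Each block also has three \emph{cells}. Each cell has eleven coordinates of its own, denoted by $u,s_1,\dots,s_5,r_1,\dots,r_5$, of which the last ten are called \emph{auxiliary}. In all there are $m=6+12\cdot11=138$ coordinates.

The first palette consists of all the coordinates, together with all sums of two auxiliary coordinates taken from different cells. The second palette has one form for each cell, namely
\begin{equation}\label{eq:z}
z=\ell_b+w_bu+(s_1+\dots+s_5)-(r_1+\dots+r_5),
\end{equation}
where $b$ is the block containing that cell.

\emph{The configuration is deformable.}
Let $p_1=1$ and $p_2=1+4t$. Consider the following elements of $\R[t]^m$, in which all unspecified coordinates are zero. For each cell, in block $b$ say, take the vectors given in that cell by
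\begin{enumerate}[label=(\arabic*)]
\item $s_i=r_{i'}=1$, for each choice of $i,i'\in[5]$;
\item $s_1=1$ and $s_2=s_3=s_4=s_5=t$;
\item $u=r_1=\dots=r_{w_b}=1$.
\end{enumerate}
For each entry in the last column of the table, take also
\begin{enumerate}[label=(\arabic*),start=4]
\item the vector with the listed core coordinates in that block, and with the listed value of $u$ in all three cells of that block.
\end{enumerate}
All coordinates of these vectors are $0$, $1$ or $t$, and each vector has nonzero auxiliary coordinates in at most one cell. So the forms of the first palette take values in $\{0,1,t\}$ on them. The forms \eqref{eq:z} take values in $\{0,1+4t\}$. Thus \eqref{eq:def} holds.

Now put $t=2$ and fix a cell. The vectors (1) span the hyperplane $\sum s_i=\sum r_i$ in the space of its auxiliary coordinates, and (2) lies outside that hyperplane. Together with (3), they span all eleven coordinates of the cell. The core parts of the vectors (4) in the four blocks are
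\[
1;\qquad 2;\qquad (1,1),\ (1,2);\qquad (1,2),\ (2,1),
\]
and these span the core coordinates. Hence the vectors (1)--(4) span $\R^m$ at $t=2$.

\emph{The configuration is not ternary.}
Suppose that it is. We may assume that $a_1=1$ and $a_2=a>0$. Let $y$ be one of the spanning vectors in Definition~\ref{def:classes}(ii). Its coordinates belong to $\{0,1,-1\}$. Two auxiliary coordinates from different cells cannot both be $1$, and cannot both be $-1$. So $y$ has nonzero auxiliary coordinates in at most two cells. Every block therefore contains a cell whose auxiliary coordinates all vanish, and \eqref{eq:z} shows that for each $b$
\begin{equation}\label{eq:key}
\ell_b(y)+w_bu\in\{0,a,-a\}\qquad\text{for some }u\in\{0,1,-1\}.
\end{equation}
Since the vectors $y$ span $\R^m$, for each $b$ we can apply \eqref{eq:key} to one with $\ell_b(y)\neq0$.

Block $1$ gives $a\in\{1,3,5\}$ and block $2$ gives $a\in\{3,4,5\}$. Hence $a\in\{3,5\}$. For $b=3,4$ we have $\ell_b(y)\in\{\pm1,\pm2\}$, so $\ell_b(y)+w_bu$ is not divisible by $w_b$. Thus block $3$ gives $a\ne5$ and block $4$ gives $a\neq3$, a contradiction.
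\end{proof}

\subsection{Separation by bounded sequences.}
Let $s=(s_n)\in\ell_\infty(\omega,\R^m)$ and let $B,C\subseteq\omega$ be infinite. We say that $s$ \emph{separates} $B$ from $C$ if $(s_n)_{n\in B}$ and $(s_n)_{n\in C}$ have no common cluster point. The two cluster sets are compact, and the distance between them is a $2$-Lipschitz function of $s$. Hence \emph{the sequences which do not separate $B$ from $C$ form a norm-closed set}.

The next two lemmas play the roles of \cite[Lemma 4.3]{PS} and \cite[Proposition 4.4]{PS}.

\begin{lemma}\label{lem:split}
Let $J\subseteq\omega$ be infinite and let $\cS\subseteq\ell_\infty(\omega,\R^m)$ have cardinality less than $\cc$. Then $J$ has a partition into infinite sets $B,C$ such that no member of $\cS$ separates $B$ from $C$.
\end{lemma}

\begin{proof}
Suppose that $s$ separates $B$ from $C=J\setminus B$. There is a finite union $O$ of open rational boxes which contains the cluster set along $B$, and whose closure misses the cluster set along $C$. Then $B$ differs from $\{n\in J:s_n\in O\}$ by a finite set. So each $s$ separates only countably many of the $\cc$ partitions of $J$ into two infinite sets.
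\end{proof}

For $\mu\in\ell_1(\omega,M_m)$ and $f\in\ell_\infty(\omega,\R^m)$, write
\[
\mu[f]=\sum_{l\in\omega}\mu(l)f(l)\in\R^m.
\]

\begin{lemma}\label{lem:preserve}
Let $(\mu_n)$ be a bounded sequence in $\ell_1(\omega,M_m)$ which converges coordinatewise along an infinite set $J$. Let $B,C\subseteq J$ be infinite, and suppose that $s\in\ell_\infty(\omega,\R^m)$ does not separate them. Let $(f_Z)_{Z\in\mathcal Z}$ be elements of $\ell_\infty(\omega,\R^m)$ whose supports have pairwise finite intersections. Then, for all but countably many $Z$, none of the sequences
\[
(s_n+r\,\mu_n[f_Z])_{n\in\omega}\qquad(r\in\R)
\]
separates $B$ from $C$.
\end{lemma}

\begin{proof}
Choose strictly increasing sequences $(n_i)$ in $B$ and $(n_i')$ in $C$ with $s_{n_i}-s_{n_i'}\to0$. The sequence $\theta_i=\mu_{n_i}-\mu_{n_i'}$ is bounded in $\ell_1(\omega,M_m)$ and tends to zero coordinatewise. Put
\[
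\varepsilon_Z=\liminf_{i\to\infty}\sum_{l\in\supp f_Z}\norm{\theta_i(l)}.
\]
Any finitely many of the supports are pairwise disjoint outside a finite set, and on that finite set $\theta_i\to0$. Hence $\sum_Z\varepsilon_Z\le\sup_i\norm{\theta_i}_1$, so $\varepsilon_Z=0$ for all but countably many $Z$.

If $\varepsilon_Z=0$, then $\theta_i[f_Z]\to0$ along a subsequence. Along it, the difference between the terms $s_n+r\mu_n[f_Z]$ at $n=n_i$ and at $n=n_i'$ tends to zero. By boundedness, there is a common cluster point.
\end{proof}

We also need a gliding hump argument.

\begin{lemma}\label{lem:hump}
Let $(\mu_n)$ be bounded in $\ell_1(\omega,M_m)$, with $\inf_n|\det\mu_n(n)|>0$, and let $R\subseteq\omega$ be infinite. There are an infinite $J\subseteq R$, an element $\mu\in\ell_1(\omega,M_m)$ and an invertible $U\in M_m$ such that, as $n\to\infty$ in $J$,
\begin{enumerate}[label=\textup{(\alph*)}]
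\item $\mu_n\to\mu$ coordinatewise;
\item $\mu_n[f]-\mu[f]-Uf(n)\to0$ for every $f\in\ell_\infty(\omega,\R^m)$ supported in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $R$, we may assume that $\mu_n\to\mu$ coordinatewise and $\mu_n(n)\to U$ along $R$. Then $\mu$ is summable by Fatou's lemma, and $\det U\neq0$. Choose $n_0<n_1<\cdots$ in $R$ recursively so that
\[
\sum_{p<i}\norm{\mu_{n_i}(n_p)-\mu(n_p)}<2^{-i},\qquad
\sum_{l\ge n_{i+1}}\norm{\mu_{n_i}(l)-\mu(l)}<2^{-i},
\]
and let $J=\{n_i:i\in\omega\}$. If $f$ is bounded and supported in $J$, then
\[
\mu_n[f]-\mu[f]-(\mu_n(n)-\mu(n))f(n)\to0\quad\text{along }J.
\]
Since $\mu_n(n)-\mu(n)\to U$ along $J$, this gives (b).
\end{proof}

\section{The construction}\label{sec:constr}

\subsection{Notation and setup.}
Fix the palettes $\Gamma_1,\dots,\Gamma_k$ and an almost disjoint family $(R_\xi)_{\xi<\cc}$ of distinct infinite subsets of $\omega$.

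A \emph{code} is a tuple $(m,v,d,(\mu_n)_{n\in\omega},(\nu_n)_{n\in\omega})$ in which
\begin{enumerate}[label=(C\arabic*)]
\item $m\geq1$, $v$ is a configuration in $\R^m$, and $d\in\{2,3\}$;
\item $(\mu_n)$ is bounded in $\ell_1(\omega,M_m)$ and $\inf_n|\det\mu_n(n)|>0$;
\item $(\nu_n)$ is bounded in $\ell_1(\cc,\R^m)$.
\end{enumerate}
Codes will describe sequences of operators $X(v)\to\R^m$, but their definition does not involve a coloured family. There are $\cc$ codes. We list them, possibly with repetitions, as
\[
(m^\xi,v^\xi,d^\xi,(\mu^\xi_n),(\nu^\xi_n))\qquad(\xi<\cc),
\]
in such a way that
\begin{equation}\label{eq:support}
\nu^\xi_n(\eta)=0\qquad(n\in\omega,\ \xi\le\eta<\cc).
\end{equation}
This is arranged as in \cite[Section 6]{PS}. Take a list in which each code occurs $\cc$ times, and in the $\xi$th entry replace the values $\nu_n(\eta)$, $\eta\geq\xi$, by zero. The supports of the $\nu_n$ in a given code have countable union, which is bounded in $\cc$ because $\operatorname{cf}\cc>\omega$. So some occurrence of each code is left unchanged.

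Let $\alpha<\cc$, and let $\Lambda\subseteq\cc$ be a set of indices $\eta$ for which $c_\eta$ has been defined. We denote by $\cS_\alpha(\Lambda)$ the set of rational linear combinations of the bounded sequences
\[
\bigl(\mu^\alpha_n(l)e_i\bigr)_{n\in\omega}\quad(l\in\omega,\ i\le m^\alpha),\qquad
\bigl(\mu_n^\alpha[f^{v^\alpha}_\eta]+\nu_n^\alpha(\eta)\bigr)_{n\in\omega}\quad(\eta\in\Lambda).
\]
Its cardinality is at most $\max\{|\Lambda|,\aleph_0\}$.

Two choices can be made before the recursion begins. For each $\xi<\cc$:
\begin{enumerate}[label=(\roman*)]
\item Apply Lemma~\ref{lem:hump} to $(\mu^\xi_n)$ and $R_\xi$, obtaining $J_\xi\subseteq R_\xi$, $\mu^\xi$ and $U_\xi$.
\item Call $j\le k$ \emph{bad at $\xi$} if no scalar $r_j$ satisfies \eqref{eq:power} for $U=U_\xi$, $v=v^\xi$ and $d=d^\xi$. Let $j(\xi)$ be a bad index if one exists, and let $j(\xi)=1$ otherwise.
\end{enumerate}

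\subsection{The main construction.}
By recursion on $\xi<\cc$ we choose pairwise disjoint infinite sets
\[
B_\xi^\gamma,\ C_\xi^\gamma\subseteq J_\xi\qquad(\gamma\in\Gamma_{j(\xi)}).
\]
We put $A_\xi=\bigcup_\gamma B^\gamma_\xi$ and let $c_\xi$ take the value $\gamma$ on $B_\xi^\gamma$. The requirement at stage $\xi$ is the following.
\begin{enumerate}[label=$(*_\xi)$]
\item For all $\alpha\le\xi$ and $\gamma\in\Gamma_{j(\alpha)}$, no member of $\cS_\alpha((\xi+1)\setminus\{\alpha\})$ separates $B_\alpha^\gamma$ from $C_\alpha^\gamma$.
\end{enumerate}

Assume that this has been achieved at all stages before $\xi$. Take an almost disjoint family $\mathcal Z$ of $\cc$ infinite subsets of $J_\xi$. Divide each $Z\in\mathcal Z$ into infinite pieces, one for each $\gamma\in\Gamma_{j(\xi)}$. By Lemma~\ref{lem:split}, the piece belonging to $\gamma$ splits into infinite sets $B^\gamma(Z)$ and $C^\gamma(Z)$ which no member of $\cS_\xi(\xi)$ separates. Let $c_Z$ be the colouring of $\bigcup_\gamma B^\gamma(Z)$ that equals $\gamma$ on $B^\gamma(Z)$. Whichever $Z$ we select, the case $\alpha=\xi$ of $(*_\xi)$ will hold.

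Now fix $\alpha<\xi$, $\gamma\in\Gamma_{j(\alpha)}$ and $s\in\cS_\alpha(\xi\setminus\{\alpha\})$. Since $s$ involves only finitely many indices, it belongs to $\cS_\alpha((\eta+1)\setminus\{\alpha\})$ for some $\eta$ with $\alpha\le\eta<\xi$. By $(*_\eta)$, it does not separate $B_\alpha^\gamma$ from $C_\alpha^\gamma$. Apply Lemma~\ref{lem:preserve} to $(\mu_n^\alpha)$, the set $J_\alpha$ and the functions $f^{v^\alpha}_{c_Z}$. After discarding countably many $Z$, none of the sequences
\begin{equation}\label{eq:new}
\bigl(s_n+r\,\mu_n^\alpha[f^{v^\alpha}_{c_Z}]\bigr)_{n\in\omega}\qquad(r\in\R)
\end{equation}
separates $B_\alpha^\gamma$ from $C_\alpha^\gamma$.

There are at most $\max\{|\xi|,\aleph_0\}<\cc$ triples $(\alpha,\gamma,s)$, so some $Z\in\mathcal Z$ is never discarded. For this $Z$ put
\[
B_\xi^\gamma=B^\gamma(Z),\qquad C_\xi^\gamma=C^\gamma(Z),\qquad c_\xi=c_Z.
\]
If $\alpha<\xi$, then $\nu_n^\alpha(\xi)=0$ by \eqref{eq:support}. Hence every member of $\cS_\alpha((\xi+1)\setminus\{\alpha\})$ has the form \eqref{eq:new}. This proves $(*_\xi)$, and the recursion is complete.

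Since $A_\xi\subseteq R_\xi$, we have obtained a coloured family $(c_\xi)_{\xi<\cc}$. Using once more that a linear combination involves finitely many indices, we conclude:
\begin{enumerate}[label=(P)]
\item For all $\xi<\cc$ and $\gamma\in\Gamma_{j(\xi)}$, no member of $\cS_\xi(\cc\setminus\{\xi\})$ separates $B_\xi^\gamma$ from $C_\xi^\gamma$.
\end{enumerate}

\section{Proofs of Theorems \ref{th:A} and \ref{th:B}}\label{sec:proof}

In this section $X(v)$ is always formed with the coloured family that Section~\ref{sec:constr} provides for the palettes of $v$.

\begin{proposition}\label{prop:rigid}
Let $v$ be a configuration in $\R^m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X(v)$ is a $C$-space if and only if $v$ is binary.
\item $X(v)$ is isomorphic to a $1$-complemented subspace of some $C(L)$ if and only if $v$ is ternary.
\end{enumerate}
\end{proposition}

\begin{proof}
The ``if'' parts are in Lemma~\ref{lem:easy}. For the converses, let $d=2$ in case (a) and $d=3$ in case (b). Using Theorem~\ref{th:LW} in the second case, we have an isomorphism $T$ from $X(v)$ onto a closed subspace of some $C(L)$ which is closed under $g\mapsto g^d$. We shall find an invertible $U$ satisfying \eqref{eq:power} for every $j$, which suffices by Remark~\ref{rem:power}. Write $f_\eta=f_\eta^v$.

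\emph{Step 1: a code associated with $T$.}
Put $\delta=(\sqrt m\,\norm{T^{-1}})^{-1}$ and fix $n\in\omega$. For $\tau\in L$ define $w_\tau\in\R^m$ by
\[
\ip{w_\tau}{x}=T(x\one_{\{n\}})(\tau)\qquad(x\in\R^m).
\]
For every Euclidean unit vector $x$ there is $\tau$ with $|\ip{w_\tau}{x}|\ge\delta$. Taking $x$ orthogonal to the vectors already chosen, we find $\tau_{n,1},\dots,\tau_{n,m}\in L$ such that each $w_{\tau_{n,i}}$ has Euclidean distance at least $\delta$ from the span of its predecessors. The matrix with these rows has determinant of modulus at least $\delta^m$.

Define $\lambda_n\colon X(v)\to\R^m$, and then $\mu_n$ and $\nu_n$, by
\[
\lambda_n(h)=\bigl(Th(\tau_{n,i})\bigr)_{i\le m},\qquad
\mu_n(l)x=\lambda_n(x\one_{\{l\}}),\qquad
\nu_n(\eta)=\lambda_n(f_\eta)-\mu_n[f_\eta].
\]
Each coordinate of $\lambda_n$ restricts to a functional of norm at most $\norm T$ on $c_0(\omega\times[m])$. Hence $\norm{\mu_n}_1\le m\norm T$. We have also arranged that $|\det\mu_n(n)|\ge\delta^m$.

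The operators $h\mapsto\lambda_n(h)-\mu_n[h]$ are uniformly bounded and vanish on $c_{00}(\omega,\R^m)$. By almost disjointness, every finite sum $\sum\pm f_\eta$ over distinct indices is within $\max_\gamma\norm{v_\gamma}$ of $c_{00}(\omega,\R^m)$. Choosing the signs for each coordinate of $\nu_n$ in turn, we see that $(\nu_n)$ is bounded in $\ell_1(\cc,\R^m)$.

Thus $(m,v,d,(\mu_n),(\nu_n))$ is a code, say the $\xi$th one. Put $J=J_\xi$, $\mu=\mu^\xi$ and $U=U_\xi$.

\emph{Step 2: non-separation.}
Let $H$ be the closed span of $c_{00}(\omega,\R^m)$ and $\{f_\eta:\eta\ne\xi\}$. If $h$ is a rational combination of the vectors $e_i\one_{\{l\}}$ and $f_\eta$, $\eta\neq\xi$, then $(\lambda_n(h))_n\in\cS_\xi(\cc\setminus\{\xi\})$. Such $h$ are dense in $H$, the $\lambda_n$ are uniformly bounded, and non-separation is a closed condition. So (P) gives
\begin{equation}\label{eq:nonsep}
(\lambda_n(h))_n\text{ does not separate $B_\xi^\gamma$ from $C_\xi^\gamma$}\qquad(h\in H,\ \gamma\in\Gamma_{j(\xi)}).
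\end{equation}

\emph{Step 3: taking a power.}
The image of $c_{00}(\omega,\R^m)$ under $\mu[\,\cdot\,]$ is a linear subspace of $\R^m$, hence closed. It contains the partial sums of the series $\mu[f_\xi]$. So there is a finitely supported $e$ with $\mu[e]=\mu[f_\xi]$. Put $f=f_\xi-e$.

By \eqref{eq:support}, $\nu_n(\xi)=0$, and hence $\lambda_n(f)=\mu_n[f_\xi]-\mu_n[e]$. Lemma~\ref{lem:hump}(a) gives $\mu_n[e]\to\mu[f_\xi]$ along $J$. Lemma~\ref{lem:hump}(b) then gives $\lambda_n(f)-Uf_\xi(n)\to0$ along $J$. Therefore, for $\gamma\in\Gamma_{j(\xi)}$,
\begin{equation}\label{eq:limits}
\lambda_n(f)\to Uv_\gamma\ \text{ along }B_\xi^\gamma,\qquad
\lambda_n(f)\to0\ \text{ along }C_\xi^\gamma.
\end{equation}

Since $X(v)=\R f+H$, we can write
\[
T^{-1}\bigl((Tf)^d\bigr)=rf+h\qquad\text{with }r\in\R,\ h\in H.
\]
The coordinates of $\lambda_nT^{-1}$ are point evaluations, so
\[
\lambda_n(h)=\lambda_n(f)^d-r\lambda_n(f).
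\]
By \eqref{eq:limits}, this tends to $(Uv_\gamma)^d-rUv_\gamma$ along $B_\xi^\gamma$ and to $0$ along $C_\xi^\gamma$. By \eqref{eq:nonsep}, the two limits coincide for every $\gamma\in\Gamma_{j(\xi)}$. Thus $j(\xi)$ is not bad at $\xi$. By the choice of $j(\xi)$, no index is bad at $\xi$, so \eqref{eq:power} holds for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $v$ be the configuration of Proposition~\ref{prop:large}. It is deformable, so by Proposition~\ref{prop:sublattice} and Subsection~\ref{sub:JL}, $X(v)$ is isomorphic to a complemented closed sublattice $X$ of $C(K)$, with $K$ separable, scattered and with empty third derivative. Since $v$ is not ternary, Proposition~\ref{prop:rigid}(b) shows that $X$ is not isomorphic to a $1$-complemented subspace of any $C(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Take the configuration of Proposition~\ref{prop:small}, with palettes $\Gamma_1,\Gamma_2$. It is ternary with $a_1=a_2=1$, so after applying an invertible matrix we may assume that its vectors lie in $\{0,1,-1\}^5$. Add disjoint copies $\Gamma_3,\Gamma_4$ of the two palettes. Let $v$ be the given configuration on $\Gamma_1\cup\Gamma_2$, extended by zero. Let $\tilde v$ be its copy on $\Gamma_3\cup\Gamma_4$, extended by zero. Both are deformable. We use the coloured family for these four palettes.

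Lemma~\ref{lem:easy}(b), applied to $v$ and to $\tilde v$, gives Johnson--Lindenstrauss spaces $C(K_1)$ and $C(K_2)$ with isometric involutions $\sigma_1$ and $\sigma_2$. Let $K$ be the topological sum of $K_1$ and $K_2$. Then $\sigma=(-\sigma_1)\oplus\sigma_2$ is an isometric involution of $C(K)$. Let $Y$ and $\tilde Y$ be the ranges of the complementary contractive projections $\frac12(I+\sigma)$ and $\frac12(I-\sigma)$. We have
\[
Y\simeq X(v)\oplus E(\tilde v),\qquad \tilde Y\simeq E(v)\oplus X(\tilde v).
\]
Here $E(v)$ and $E(\tilde v)$ are Johnson--Lindenstrauss spaces. Proposition~\ref{prop:sublattice} therefore shows that each of $Y$ and $\tilde Y$ is isomorphic to a complemented closed sublattice of a space $C(L)$.

Consider the configuration $w_\gamma=(v_\gamma,|\tilde v_\gamma|)$ in $\R^{10}$. For every $\xi$, one of $f_\xi^v$ and $f_\xi^{|\tilde v|}$ is zero, so
\[
X(w)=X(v)\oplus X(|\tilde v|).
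\]
Thus $X(w)$ is isomorphic to a closed subspace of codimension at most one in $Y$. If $Y$ were a $C$-space, then so would be $X(w)$, by Subsection~\ref{sub:C}. By Proposition~\ref{prop:rigid}(a), $w$ would be binary. But $w_\gamma=(v_\gamma,0)$ for $\gamma\in\Gamma_1\cup\Gamma_2$. Projecting the spanning vectors onto the first five coordinates would then show that the configuration of Proposition~\ref{prop:small} is binary, which it is not. So $Y$ is not a $C$-space. Exchanging the roles of $v$ and $\tilde v$ gives the same conclusion for $\tilde Y$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ac} A. Acuaviva, \emph{The class of Banach lattices is not primary}, arXiv preprint, 2025.

\bibitem{B73} Y. Benyamini, \emph{Separable $G$ spaces are isomorphic to $C(K)$ spaces}, Israel J. Math. \textbf{14} (1973), 287--293.

\bibitem{B77} Y. Benyamini, \emph{An $M$-space which is not isomorphic to a $C(K)$ space}, Israel J. Math. \textbf{28} (1977), 98--102.

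\bibitem{Ha} R. Haydon, \emph{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. \textbf{40} (1981), 65--73.

\bibitem{HMST} D. de Hevia, G. Mart\'inez-Cervantes, A. Salguero-Alarc\'on and P. Tradacete, \emph{A negative solution to the complemented subspace problem for Banach lattices}, arXiv:2310.02196.

\bibitem{HT} D. de Hevia and P. Tradacete, \emph{Complemented subspaces of Banach lattices}, arXiv:2505.24084.

\bibitem{LW} J. Lindenstrauss and D. E. Wulbert, \emph{On the classification of the Banach spaces whose duals are $L_1$ spaces}, J. Funct. Anal. \textbf{4} (1969), 332--349.

\bibitem{PS} G. Plebanek and A. Salguero-Alarc\'on, \emph{The complemented subspace problem for $C(K)$-spaces: a counterexample}, Adv. Math. \textbf{426} (2023), 109103.

\end{thebibliography}

\end{document}
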